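\documentclass[reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand*{\defeq}{\mathrel{\mathop:}=}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}
\newcommand*{\Arg}{\operatorname{Arg}}
\newcommand*{\diam}{\operatorname{diam}}
\newcommand*{\dist}{\operatorname{dist}}
\newcommand*{\hull}{\operatorname{fill}}
\newcommand*{\ZZ}{\mathbb Z}
\newcommand*{\RR}{\mathbb R}
\newcommand*{\CC}{\mathbb C}
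\newcommand*{\HH}{\mathbb H}
\newcommand*{\barH}{\overline{\mathbb H}}

\title{A winding characterisation of limits of Loewner traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yuan has characterised the uniform limits of simple Loewner traces among the curves whose hulls are strictly increasing. We characterise them among all continuous curves: $\gamma$ is such a limit if and only if $\arg(\gamma(t)-\gamma(s))$ has a continuous branch. For curves that do not retrace their past, and hence for Loewner traces, this reduces to a local non-crossing condition. For general curves it does not, which disproves a conjecture of M.~Skopenkov. Moreover, if the branch exists for all chords longer than $b$ and the curve has length $L$, then its distance to the simple curves is at most $20\sqrt{bL}$. This is optimal up to the constant. In particular there is no bound that is linear in $b$, which answers a question of H.~Edelsbrunner and A.~Skopenkov.
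\end{abstract}

\section{Introduction and main results}

The chordal Loewner equation describes a curve $\gamma$ in the upper half-plane $\HH$ through its hulls $K_t = \hull(\gamma[0,t])$. The curves that it can describe are called traces. They may touch themselves and even fill space, as Schramm--Loewner evolution (SLE) does for large parameters. Answering a question from \cite{TY20}, Y.~Yuan \cite[Theorem 1.1]{Yua22} has proved the following. If $\gamma$ is continuous, starts on $\RR$, and has \emph{strictly increasing hulls}, then three properties are equivalent: the local growth property of the hulls, the continuity of the mapped-out curves $s \mapsto g_t(\gamma(s))$, and being a locally uniform limit of simple traces.

Many limits of simple traces do not have strictly increasing hulls. They can run along their past, or enter a region that they have already cut off from $\infty$. The full set of limits is the natural state space for scaling limits of interfaces, and it serves as the definition of ``curves with no self-crossings'' e.g.\ in \cite[Section 2.1.1]{KS17}. It cannot be described by a condition on the hulls, because the hulls do not notice a self-crossing inside a region that has been cut off.

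Our main result describes this set with no assumption on the curve apart from continuity. To take care of the boundary, we always extend a path that starts on $\RR$ to negative times by
\begin{equation}\label{eq:extension}
\gamma(t) \defeq \gamma(0)+it \quad \text{for } t<0 .
\end{equation}
Following \cite{CEX15}, we say that two paths on compact intervals \emph{cross} if they cannot be made disjoint by arbitrarily small uniform perturbations. We say that $\gamma$ \emph{retraces} if $\gamma[s,t] \subseteq \gamma[0,s]$ for some $0 \le s<t$.

\begin{theorem}\label{th:main}
Let $\gamma\colon {[0,\infty[} \to \barH$ be any continuous path with $\gamma(0) \in \RR$, extended by \eqref{eq:extension}. The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:arg} The function $\arg(\gamma(t)-\gamma(s))$ has a continuous branch on the set
\[ \{ (s,t) \in \RR^2 \mid s<t,\ \gamma(s) \neq \gamma(t) \} . \]
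\item\label{it:past} There are continuous paths $\alpha^n,\beta^n\colon \RR \to \CC$, both converging to $\gamma$ locally uniformly, such that $\beta^n(t) \neq \alpha^n(s)$ whenever $s<t$.
\item\label{it:limit} The path $\gamma$ is a locally uniform limit of simple traces.
\end{enumerate}
If $\gamma$ does not retrace, then they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=4]
\item\label{it:local} Any two times $s<t$ are interior points of compact intervals $I$ and $J$, respectively, such that $\gamma|_I$ and $\gamma|_J$ do not cross.
\end{enumerate}
\end{theorem}

Condition \ref{it:arg} says that if two points move along the curve without meeting and return to their initial times, then they have not wound around each other. Condition \ref{it:past} asks only that one approximation avoids the past of another one. Both may intersect themselves.

A path with strictly increasing hulls does not retrace. Together with Yuan's theorem, we therefore get new criteria for traces. The second one gives a literal meaning to the intuition, discussed in \cite{Yua22}, that a trace bounces off itself at each double point.

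\begin{corollary}\label{co:trace}
Suppose in addition that the hulls of $\gamma$ are strictly increasing. Then $\gamma$ is a Loewner trace if and only if it satisfies \ref{it:arg}, and if and only if it satisfies \ref{it:local}.
\end{corollary}

Condition \ref{it:arg} is known in geometric topology as the deleted product property, see \cite{RS98}. For \emph{piecewise linear} paths, M.~Skopenkov \cite{Sko03} has shown that it characterises the limits of simple paths, building on work of P.~Minc \cite{Min97}. (See \cite{FK18} for piecewise linear maps of graphs.) That theorem is an ingredient of our proof. It cannot be applied to polygonal interpolations of $\gamma$, since these usually have crossings. Nor can we project $\gamma$ to a grid, since it may be space-filling. Our task is to find polygonal approximations that satisfy \ref{it:arg} exactly. A different extension of the topological theory of Loewner chains, to discontinuous driving functions, is developed in \cite{PS26}.

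It is natural to hope that one can always test the curve on pairs of subpaths. For piecewise linear paths this has been conjectured in \cite[Conjecture 1.7]{Sko03}, and asked again in \cite[Section 1.4]{Sko18}. We show that it is false. In particular, the assumption preceding \ref{it:local} cannot be dropped.

\begin{proposition}\label{pr:pairs}
There is a piecewise linear path $\gamma$ in $\barH$, starting at $0$, that is not a uniform limit of injective paths, although $\gamma|_I$ and $\gamma|_J$ do not cross for any two disjoint compact intervals $I,J$.
\end{proposition}

Finally, we make Theorem \ref{th:main} quantitative. For a continuous path $\gamma$ in $\CC$, defined on a compact interval, let
\begin{align*}
a(\gamma) &\defeq \inf\{ \norm{\gamma-\eta}_\infty \mid \eta \text{ continuous and injective} \},\\
b(\gamma) &\defeq \inf\{ r \ge 0 \mid \arg(\gamma(t)-\gamma(s)) \text{ has a continuous branch on } U_r(\gamma) \},
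\end{align*}
where $U_r(\gamma) \defeq \{ (s,t) \mid s<t,\ \abs{\gamma(t)-\gamma(s)}>r \}$. These quantities are introduced in \cite[Section 3.5]{Sko18}, where it is noted that $b(\gamma) \le 2a(\gamma)$. The question posed there, which arose in a discussion with H.~Edelsbrunner, is whether $a(\gamma) \le C\,b(\gamma)$ holds for all polygonal paths. The answer is no, and we determine the correct bound.

\begin{theorem}\label{th:rate}
Every continuous path $\gamma\colon [0,1] \to \CC$ of length $L<\infty$ satisfies
\begin{equation}\label{eq:rate}
a(\gamma) \le 20\sqrt{b(\gamma)L} .
\end{equation}
For every $n \ge 3$ there is a path $\gamma_n$ in $\barH$, starting at $0$, of length at most $60n$, with
\begin{equation}\label{eq:sharp}
b(\gamma_n) \le \frac{3}{2n} \quad \text{and} \quad a(\gamma_n) \ge \frac15 .
\end{equation}
Hence \eqref{eq:rate} is optimal up to the constant, and $a/b$ is unbounded on polygonal paths.
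\end{theorem}

The same bound, with another constant, holds for the distance to the simple traces (Remark \ref{re:rate_traces}). For paths of infinite length we obtain less. Since $a$ and $b$ are continuous and vanish simultaneously (Lemma \ref{le:b} and Proposition \ref{pr:planar}), we have $a \to 0$ as $b \to 0$ uniformly on each compact set of paths. We do not determine the optimal rate, e.g.\ for H\"older paths.

\section{Preliminaries and Outline}
\label{se:preliminaries}

All paths are continuous. For a path $\gamma$ in $\barH$ with $\gamma(0) \in \RR$, the hull $\hull(\gamma[0,t])$ consists of $\gamma[0,t]$ and the bounded components of $\HH \setminus \gamma[0,t]$. A trace is such a path whose hulls are strictly increasing and have the local growth property. We refer to \cite[Section 2]{Yua22} for that property, which enters only through Corollary \ref{co:trace}. A \emph{simple trace} is an injective path that starts on $\RR$ and lies in $\HH$ at all positive times. No particular parametrisation is assumed.

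An \emph{argument} of a continuous function $F\colon X \to \CC \setminus \{0\}$ is a continuous function $\theta\colon X \to \RR$ with $F = \abs{F}e^{i\theta}$. If $X$ is locally path-connected, then an argument exists if and only if $F$ has winding number $0$ along every loop in $X$. We will often use the following observation. If $G$ is continuous and the segment from $F(w)$ to $G(w)$ avoids $0$ for every $w \in X$, then
\begin{equation}\label{eq:transfer}
\theta + \Arg(G/F) \quad \text{is an argument of } G ,
\end{equation}
where $\Arg$ is the principal branch. For a path $\gamma$ we write $F_\gamma(s,t) \defeq \gamma(t)-\gamma(s)$.

\begin{lemma}\label{le:b}
Let $\gamma,\alpha,\beta$ be paths on the same compact interval.
\begin{enumerate}[label=(\alph*)]
\item $b(\gamma)=0$ if and only if $F_\gamma$ has an argument on $U_0(\gamma)$.
\item If $\beta(t) \neq \alpha(s)$ whenever $s<t$, then $b(\gamma) \le \norm{\alpha-\gamma}_\infty+\norm{\beta-\gamma}_\infty$.
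\item $\abs{a(\gamma)-a(\alpha)} \le \norm{\alpha-\gamma}_\infty$ and $\abs{b(\gamma)-b(\alpha)} \le 2\norm{\alpha-\gamma}_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By compactness, every loop in $U_0(\gamma)$ lies in $U_r(\gamma)$ for some $r>0$.

(b) The function $G(s,t) \defeq \beta(t)-\alpha(s)$ has an argument on the convex set $\{s<t\}$. If $r$ is the claimed bound, then $\abs{G-F_\gamma} \le r<\abs{F_\gamma}$ on $U_r(\gamma)$, and \eqref{eq:transfer} applies.

(c) The first bound is clear. With $\delta \defeq \norm{\alpha-\gamma}_\infty$, we have $U_{r+2\delta}(\gamma) \subseteq U_r(\alpha)$, and $\abs{F_\alpha-F_\gamma}<\abs{F_\gamma}$ on the smaller set. Apply \eqref{eq:transfer} again.
\end{proof}

\subsection{Outline}

Three implications in Theorem \ref{th:main} are quick. A simple trace remains injective when we extend it by \eqref{eq:extension}. Hence \ref{it:limit} implies \ref{it:local}, and it implies \ref{it:past} with $\alpha^n=\beta^n$. If \ref{it:past} holds, then Lemma \ref{le:b} shows that $F_\gamma$ has winding number $0$ along every loop in $U_0(\gamma)$, since each loop involves only a compact time interval. This is \ref{it:arg}.

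The main work is to show that \ref{it:arg} implies \ref{it:limit}. In Section \ref{se:rounding} we modify the path twice, and verify each time that the chords still have an argument. First we straighten the path inside small discs. This creates points that it does not visit. Then we round it to a lattice path, using a grid whose vertices are such points. To the lattice path we apply the following result.

\begin{theorem}[M.~Skopenkov {\cite[Corollary 1.4.D]{Sko03}}]\label{th:pl}
Let $\varphi\colon [0,1] \to \CC$ be piecewise linear. If $F_\varphi$ has an argument on $U_0(\varphi)$, then $a(\varphi)=0$.
\end{theorem}

(The hypothesis in \cite{Sko03} is that $F_\varphi/\abs{F_\varphi}$ is homotopic, on $\{F_\varphi \neq 0\}$, to the restriction of a circle-valued map on $\{s \neq t\}$. If an argument exists, then it is even homotopic to a constant.)

In Section \ref{se:main_proof} we return to the half-plane and also treat \ref{it:local}. In Section \ref{se:more} we prove \eqref{eq:rate} by rounding to a random grid, and we construct the examples.

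We need two classical facts from plane topology. A path joining the left and right sides of a rectangle, within the rectangle, meets every such path joining the top and bottom sides. A zero-dimensional set has connected and dense complement in every open rectangle \cite[Chapter IV]{HW41}.

\section{Straightening and rounding of paths}
\label{se:rounding}

This section concerns paths $\gamma\colon [0,1] \to \CC$, with no boundary involved. We are going to prove the following.

\begin{proposition}\label{pr:planar}
If $F_\gamma$ has an argument on $U_0(\gamma)$, then $a(\gamma)=0$.
\end{proposition}

Both of our modifications make the chord function affine on certain cells in the $(s,t)$-plane. By the next lemma, it will suffice to find an argument on the boundaries of the cells.

\begin{lemma}\label{le:affine}
Let $R \subseteq \RR^2$ be a compact convex polygon, $F\colon R \to \CC$ real-affine, and $Z \defeq F^{-1}(0)$. Then every argument of $F$ on $\partial R \setminus Z$ extends to an argument on $R \setminus Z$.
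\end{lemma}

\begin{proof}
The set $Z$ is not a single interior point. Otherwise $F$ would be an affine isomorphism with winding number $\pm1$ along $\partial R$, and there would be no argument on $\partial R$. So $Z$ is empty, a boundary point, the intersection of $R$ with a line, or all of $R$. In each case, every component of $R \setminus Z$ is star-shaped and meets $\partial R$ in a non-empty connected set. Thus $F$ has an argument on the component, and after adding a multiple of $2\pi$ it agrees with the given one.
\end{proof}

Let $D$ be an open disc that contains neither $\gamma(0)$ nor $\gamma(1)$. On each component $]p,q[$ of $\gamma^{-1}(D)$, replace $\gamma$ by the affine interpolation between $\gamma(p)$ and $\gamma(q)$. We call the result $\tilde\gamma$ the \emph{straightening} of $\gamma$ in $D$. It is continuous, since the change on $[p,q]$ is at most $\diam\gamma[p,q]$. This operation is the basic step of the disc flow of Hass and Scott \cite{HS94}, and for polygons it is the node expansion in \cite{CEX15}.

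\begin{lemma}\label{le:straightening}
If $F_\gamma$ has an argument on $U_0(\gamma)$, then $F_{\tilde\gamma}$ has an argument on $U_0(\tilde\gamma)$.
\end{lemma}

\begin{proof}
Let $E \defeq \gamma^{-1}(D)$ and
\[ X \defeq \{ (s,t) \in U_0(\tilde\gamma) \mid s \notin E \text{ or } t \notin E \} . \]
We claim that for $(s,t) \in X$ the segment from $F_\gamma(s,t)$ to $F_{\tilde\gamma}(s,t)$ avoids $0$. If $s,t \notin E$, the two values are equal. Suppose $s \in E$ and $t \notin E$, the other case being symmetric. The segment from $\gamma(s) \in D$ to $\tilde\gamma(s) \in \overline D$ lies in $D$, except possibly for the endpoint $\tilde\gamma(s)$. The point $\gamma(t)=\tilde\gamma(t)$ is not in $D$ and differs from $\tilde\gamma(s)$, so it is not on this segment. This proves the claim. In particular $X \subseteq U_0(\gamma)$, and \eqref{eq:transfer} gives an argument $\tilde\theta$ of $F_{\tilde\gamma}$ on $X$.

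For components $I,J$ of $E$, with $I=J$ or $I$ to the left of $J$, consider the cell $R \defeq (\bar I \times \bar J) \cap \{s \le t\}$. The function $F_{\tilde\gamma}$ is affine on $R$, and all points of $\partial R$ where it does not vanish belong to $X$. We extend $\tilde\theta$ to $R \cap U_0(\tilde\gamma)$ by Lemma \ref{le:affine}. The interiors of the cells are pairwise disjoint, avoid $X$, and cover $U_0(\tilde\gamma) \setminus X$. Hence $\tilde\theta$ is now defined on $U_0(\tilde\gamma)$.

As there may be infinitely many cells, we have to check continuity at a point $w \in X$. Choose a convex neighbourhood $B$ of $w$ in $U_0(\tilde\gamma)$ and an argument $\psi$ of $F_{\tilde\gamma}$ on $B$ with $\psi(w)=\tilde\theta(w)$. After shrinking $B$, we have $\psi=\tilde\theta$ on $B \cap X$. Any $w' \in B \setminus X$ is an interior point of a cell $R$, while $w$ is not. Follow the segment from $w'$ to $w$ until it meets $\partial R$. Along the way, $\tilde\theta-\psi$ is continuous with values in $2\pi\ZZ$, and it vanishes at the end. Therefore $\tilde\theta=\psi$ on all of $B$.
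\end{proof}

A \emph{grid of mesh $\varepsilon$} is a translate of the system of lines $\Re z \in \varepsilon\ZZ$ and $\Im z \in \varepsilon\ZZ$. Its squares and edges are understood to be closed. For $r \ge 0$, we call $\gamma$ \emph{$r$-adapted} to the grid if there are times $0=t_0<\dots<t_m=1$ and squares $Q_0,\dots,Q_m$ such that
\begin{itemize}
\item $\gamma(t_j) \in Q_j$ and $\dist(\gamma(t_j),\partial Q_j)>r$ for all $j$,
\item $Q_j$ and $Q_{j+1}$ are equal or share an edge, and $\gamma[t_j,t_{j+1}] \subseteq Q_j \cup Q_{j+1}$, for all $j<m$.
\end{itemize}

\begin{lemma}\label{le:rounding}
Suppose that $\gamma$ is $r$-adapted to a grid of mesh $\varepsilon$, and that $F_\gamma$ has an argument on $U_r(\gamma)$. Then $a(\gamma) \le 2\varepsilon$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the path that is at the centre of $Q_j$ at time $t_j$, and affine in between. Then $\norm{\varphi-\gamma}_\infty \le 2\varepsilon$. By Theorem \ref{th:pl}, it suffices to find an argument of $F_\varphi$ on $U_0(\varphi)$.

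The lines $s=t_j$ and $t=t_k$ divide $\{0 \le s \le t \le 1\}$ into finitely many rectangles and triangles, and $F_\varphi$ is affine on each of these cells. On a horizontal or vertical side of a cell, one coordinate is equal to some $t_k$, and the other coordinate $u$ runs through some $[t_j,t_{j+1}]$. Call the side \emph{good} if $Q_k \notin \{Q_j,Q_{j+1}\}$. Let $X$ consist of the good sides and of the corners $(t_j,t_k)$ with $Q_j \neq Q_k$.

On a good side, $\gamma(u)$ and $\varphi(u)$ lie in the convex set $Q_j \cup Q_{j+1}$. The points $\gamma(t_k)$ and $\varphi(t_k)$ lie in the interior of $Q_k$, which is convex and disjoint from that set. Hence $\abs{F_\gamma} \ge \dist(\gamma(t_k),\partial Q_k)>r$, and the segment from $F_\gamma$ to $F_\varphi$ avoids $0$. The same holds at the corners in $X$. So $X \subseteq U_r(\gamma)$, and \eqref{eq:transfer} gives an argument of $F_\varphi$ on $X$.

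On a side that is not good, $F_\varphi$ vanishes at one endpoint. Either it vanishes on the whole side, or it has constant direction on the rest of the side and the other endpoint is in $X$. In the latter case we extend the argument by a constant. On the diagonal, $F_\varphi$ vanishes. We now have an argument on the union of the boundaries of all cells, minus the zeros of $F_\varphi$. Lemma \ref{le:affine} extends it to $U_0(\varphi)$.
\end{proof}

\begin{lemma}\label{le:adapted}
If $\gamma$ avoids the vertices of a grid, and $\gamma(0),\gamma(1)$ are not on its lines, then $\gamma$ is $0$-adapted to it.
\end{lemma}

\begin{proof}
The sets $\gamma^{-1}(e)$, for $e$ an edge, are compact and pairwise disjoint, and only finitely many are non-empty. So only finitely many complementary intervals of their union have their two endpoints in different sets. Cut $[0,1]$ at one time in each of these intervals. On every resulting piece $[p,q]$, the path meets at most one edge, and $\gamma(p),\gamma(q)$ are not on the lines. Hence $\gamma[p,q]$ lies in one square, or in two squares that share an edge. If $\gamma(p)$ and $\gamma(q)$ lie in the same square and the path enters the interior of the other one, we cut once more at such a time. The cutting times, together with $0$ and $1$, are the required $t_j$.
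\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:planar}]
Let $\varepsilon>0$, and take a grid of mesh $\varepsilon$ whose vertices differ from $\gamma(0)$ and $\gamma(1)$. Around the vertices, take open discs of a common radius $\rho<\varepsilon/2$ that do not contain these two points. The discs have disjoint closures, and finitely many of them meet $\gamma$. Straighten $\gamma$ in these, one after another. The resulting path $\tilde\gamma$ satisfies $\norm{\tilde\gamma-\gamma}_\infty \le \varepsilon$, and $F_{\tilde\gamma}$ has an argument on $U_0(\tilde\gamma)$ by Lemma \ref{le:straightening}.

Inside the discs, the image of $\tilde\gamma$ is a countable union of segments and thus has area $0$. So for almost every $z$ with $\abs{z}<\rho$, the path $\tilde\gamma$ and the grid translated by $z$ satisfy the assumptions of Lemma \ref{le:adapted}. Lemma \ref{le:rounding} gives $a(\tilde\gamma) \le 2\varepsilon$, and hence $a(\gamma) \le 3\varepsilon$.
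\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{se:main_proof}

We first turn injective paths in the plane into simple traces.

\begin{lemma}\label{le:halfplane}
Let $\gamma\colon [0,T] \to \barH$ be a path with $\gamma(0) \in \RR$, extended by \eqref{eq:extension}. If $a(\gamma|_{[-3\varepsilon,T]})<\varepsilon$, then there is a simple trace on $[0,T]$ within distance $4\varepsilon$ of $\gamma$.
\end{lemma}

\begin{proof}
Let $\eta$ be injective with $\abs{\eta-\gamma}<\varepsilon$ on $[-3\varepsilon,T]$. The path $\eta+2\varepsilon i$ starts below $\RR$ and lies in $\HH$ during $[0,T]$. Let $\sigma<0$ be its last time on $\RR$. It is within $3\varepsilon$ of $\gamma(0)$ during $[\sigma,0]$, and within $3\varepsilon$ of $\gamma$ during $[0,T]$. Restrict it to $[\sigma,T]$, and run through $[\sigma,\delta]$ in the time interval $[0,\delta]$, where $\delta \in {]0,T[}$ is so small that $\diam\gamma[0,\delta] \le \varepsilon$.
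\end{proof}

\begin{proof}[Proof that \ref{it:arg} implies \ref{it:limit}]
By Proposition \ref{pr:planar}, we have $a(\gamma|_I)=0$ for every compact interval $I$. So Lemma \ref{le:halfplane} provides a simple trace on $[0,n+1]$ within distance $1/n$ of $\gamma$. Stretching the time interval $[n,n+1[$ to $[n,\infty[$ gives simple traces on $[0,\infty[$ that converge to $\gamma$ locally uniformly.
\end{proof}

It remains to consider the local condition. The point is that without retracing, the double points are too sparse to disconnect the set of pairs of times.

\begin{proof}[Proof that \ref{it:local} implies \ref{it:arg} if $\gamma$ does not retrace]
Let $P \defeq \{(s,t) \in \RR^2 \mid s<t\}$ and $Z \defeq P \cap F_\gamma^{-1}(0)$. We claim that $Z \cap (I \times J)$ is totally disconnected for every compact rectangle $I \times J \subseteq P$. Otherwise it contains a continuum with more than one point. Its projections $C_1 \subseteq I$ and $C_2 \subseteq J$ are compact intervals with $\gamma(C_1)=\gamma(C_2)$. They lie in $[0,\infty[$, since points below $\RR$ are visited at most once. If $C_2=[c,d]$ with $c<d$, then $\gamma[c,d]=\gamma(C_1) \subseteq \gamma[0,c]$. If $C_2$ is a point, then $\gamma$ is constant on the non-trivial interval $C_1$. In both cases $\gamma$ retraces, which proves the claim. Consequently $Z$ is zero-dimensional, and $B \setminus Z$ is connected and dense in $B$ for every open rectangle $B \subseteq P$.

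By \ref{it:local}, we can cover $P$ by open axis-parallel rectangles $B \subseteq P$ on which $F_\gamma$ is a uniform limit of continuous functions without zeros. Such functions have winding number $0$ along all loops in $B$. So $F_\gamma$ has winding number $0$ along all loops in $B \setminus Z$, and hence an argument $\theta_B$ there.

If two rectangles $B,B'$ of the cover overlap, then $(B \cap B') \setminus Z$ is connected, so $\theta_B-\theta_{B'}$ equals a constant $2\pi k_{BB'}$ with $k_{BB'} \in \ZZ$. Since $Z$ has empty interior, we have $k_{BB'}+k_{B'B''}=k_{BB''}$ whenever three rectangles have a common point. As $P$ is simply connected, this cocycle is a coboundary, i.e.\ $k_{BB'}=k_B-k_{B'}$ for some integers $k_B$. The functions $\theta_B-2\pi k_B$ fit together to an argument of $F_\gamma$ on $P \setminus Z$.
\end{proof}

\section{More on approximation by simple paths}
\label{se:more}

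We now prove Theorem \ref{th:rate} and Proposition \ref{pr:pairs}.

\subsection{Proof of the upper bound in Theorem \ref{th:rate}}

We look for a grid to which $\gamma$ is $r$-adapted. As in the deformation theorem of Federer and Fleming \cite{FF60}, we find it by averaging over translations.

By Lemma \ref{le:b}(c), we may assume that $\gamma$ is piecewise linear and that neither $\Re\gamma$ nor $\Im\gamma$ is constant on any segment. Then $\gamma$ meets the lines of any grid at finitely many times. Let $r>b(\gamma)$ and $\varepsilon \defeq 10\sqrt{rL}$. We show that $a(\gamma) \le 2\varepsilon$. Since $a(\gamma) \le L$ always holds, we may assume that $\varepsilon<L$, and then $r<\varepsilon/100$.

Let $u,v$ be independent and uniformly distributed on $[0,\varepsilon]$, and consider the grid with vertical lines $\Re z \in u+\varepsilon\ZZ$ and horizontal lines $\Im z \in v+\varepsilon\ZZ$. Let $V$ and $H$ be the closed sets of times at which $\gamma$ has distance at most $r$ from a vertical line and from a horizontal line, respectively.

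Fix a partition of $[0,1]$ into at most $2L/\varepsilon$ intervals on which $\gamma$ has length less than $\varepsilon$. Refine it by cutting at all times when $\gamma$ is on a horizontal line, and call the resulting closed intervals \emph{row pieces}. Define \emph{column pieces} in the same way, cutting at the vertical lines instead. We want the following to hold.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:row} On each row piece, the initial, final, maximal and minimal values of $\Re\gamma$ have distance greater than $r$ from $u+\varepsilon\ZZ$.
\item\label{it:column} On each column piece, the same is true for $\Im\gamma$ and $v+\varepsilon\ZZ$.
\item\label{it:hole} $V \cap H=\varnothing$.
\end{enumerate}

The expected number of times on horizontal lines is the total variation of $\Im\gamma$ divided by $\varepsilon$. So the expected number of row pieces is at most $3L/\varepsilon$. The row pieces depend only on $v$, and a given number is within $r$ of $u+\varepsilon\ZZ$ with probability $2r/\varepsilon$. Hence \ref{it:row} fails with probability at most $4 \cdot (3L/\varepsilon) \cdot (2r/\varepsilon) = 24rL/\varepsilon^2$, and so does \ref{it:column}. If \ref{it:hole} fails, then a vertex of the grid has $\ell^\infty$-distance at most $r$ from $\gamma$. The path is covered by at most $2L/r$ axis-parallel squares of side $r$, so the set of such points has area at most $18rL$. Thus \ref{it:hole} fails with probability at most $18rL/\varepsilon^2$. Since $66rL/\varepsilon^2<1$, we can fix a grid with all three properties.

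We show that $\gamma$ is $r$-adapted to this grid. Consider a row piece on which $\gamma$ meets a vertical line $\ell$. It meets only one, having length less than $\varepsilon$. If both endpoints are on the same side of $\ell$, cut the piece in two at a time when $\gamma$ is farthest in the direction of the other side. By \ref{it:row}, that point lies beyond $\ell$ and the time is not in $V$. In this way we obtain non-overlapping intervals $[p,q]$ that contain all times on vertical lines. Each has $p,q \notin V$, leads from one side of a single vertical line to the other, and has no time on a horizontal line in its interior. In each of them, call the closed interval between the first and the last time on the vertical line a \emph{vertical core}. During a core, $\gamma$ stays in two squares that share an edge. It is in one of them just before the core and in the other one just after. Define \emph{horizontal cores} in the same way, using \ref{it:column}.

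The cores are pairwise disjoint. This is clear for two cores of the same type. A vertical core contains no time on a horizontal line, and hence no endpoint of a horizontal core, and vice versa. So cores of different types are disjoint as well.

On each gap between the cores, including the initial and the final one, $\gamma$ stays in the interior of one square. We claim that each gap contains a time outside $V \cup H$. For the initial and the final gap, we take the times $0$ and $1$. Let $]c,d[$ be any other gap. If $[c,d] \subseteq V \cup H$, then by \ref{it:hole} and connectedness $[c,d]$ lies in one of the two sets, say in $V$, and is disjoint from the other. Then both adjacent cores are vertical. But between two vertical cores there is an endpoint $q \notin V$, a contradiction.

Choosing one such time in each gap (both $0$ and $1$ if there are no cores) shows that $\gamma$ is $r$-adapted. Lemma \ref{le:rounding} gives $a(\gamma) \le 20\sqrt{rL}$, and \eqref{eq:rate} follows as $r \searrow b(\gamma)$. \qed

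\begin{remark}\label{re:rate_traces}
Let $\gamma\colon [0,T] \to \barH$ start on $\RR$ and have length $L>0$, and let $b \defeq b(\gamma|_{[-L,T]})$. Then the distance from $\gamma$ to the simple traces is at most $120\sqrt{bL}$. Indeed, let $\varepsilon>30\sqrt{bL}$. If $3\varepsilon \le L$, then \eqref{eq:rate} gives $a(\gamma|_{[-3\varepsilon,T]}) \le 20\sqrt{2bL}<\varepsilon$, and Lemma \ref{le:halfplane} applies. Otherwise the distance is at most $L<3\varepsilon$.
\end{remark}

\subsection{Proof of the lower bound in Theorem \ref{th:rate}}
\label{se:spiral}

We use polar coordinates around $4i$, in the form
\[ \Phi(x,y) \defeq 4i-i(3-y)e^{2\pi i x}, \qquad x \in \RR,\ y<3 . \]
This is a covering map onto $\CC \setminus \{4i\}$, whose deck transformations are the integer translations in $x$. Note that $\Phi(0,y)=i(1+y)$.

Both of our examples begin with the image under $\Phi$ of a polygonal path
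\begin{equation}\label{eq:lift}
(0,-1) \to (0,0) \to (n,\lambda n) \to \left(-\tfrac32,-\tfrac32\lambda\right),
\end{equation}
where either $n \ge 3$ and $\lambda=1/n$, or $n=1$ and $\lambda=0$. We write $(x(t),y(t))$ for this path, and call its first segment the \emph{stem} and its third segment the \emph{return part}. The image starts at $0$, goes up to $i$, winds $n$ times around $4i$, and winds back $n+\frac32$ times.

Suppose that $\eta$ is an injective path at distance less than $\frac15$ from this image. Since $y \le 1$, it has a lift $\tilde\eta$ whose coordinates differ from $x$ and $y$ by less than $\frac15$. By injectivity, $\tilde\eta$ is disjoint from its translates $\tilde\eta \pm (1,0)$. Let $M$ be the return part of $\tilde\eta$. It runs from an abscissa greater than $n-\frac15$ to an abscissa less than $-\frac{13}{10}$, at heights greater than $-\frac{7}{10}$. For $m \in [-1,n-\frac14]$ let
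\[ h(m) \defeq \max\{ w \mid (m,w) \in M \} . \]

We will use the following observation. Let $\Gamma$ be a path in a vertical strip, and let $M'$ be a path disjoint from $\Gamma$ whose endpoints lie outside the strip on opposite sides. If some point of $\Gamma$ is lower than all of $M'$, then
\begin{equation}\label{eq:above}
\text{$M'$ has a point vertically above each point of $\Gamma$.}
\end{equation}
Otherwise $\Gamma$ and two vertical rays would connect the bottom of the strip to its top without meeting $M'$.

\begin{lemma}\label{le:monotone}
We have $h(m-1)>h(m)$ for all $m \in [\frac14,n-\frac14]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the part of $\tilde\eta$ up to the time at which $x=0$ on the return part. It lies in the strip $[-\frac15,n+\frac15] \times \RR$ and starts at a height less than $-\frac45$. The path $M' \defeq M+(1,0)$ runs from an abscissa greater than $n+\frac45$ to an abscissa less than $-\frac{3}{10}$. So \eqref{eq:above} applies. The point $(m,h(m))$ belongs to $\Gamma$, because it is visited at a time with $x>m-\frac15>0$. Hence $M'$ has a point above it, which is the claim.
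\end{proof}

Now let $n \ge 3$ and $\lambda=1/n$, and let $\gamma_n$ be the image of \eqref{eq:lift}. After the stem it moves along the spiral $y=x/n$, whose radius lies between $2$ and $\frac72$. So $\gamma_n$ stays in $\barH$, and its length is at most $1+(2n+\frac32)(7\pi+\frac1n) \le 60n$.

Suppose that $a(\gamma_n)<\frac15$, and let $\eta$ be as above. Lemma \ref{le:monotone} gives $h(0)>h(1)>\dots>h(n-1)$. On the other hand, $\abs{h(m)-m/n} \le \frac15(1+\frac1n) \le \frac{4}{15}$. Therefore $h(0) \le \frac{4}{15}$ and $h(n-1) \ge \frac23-\frac{4}{15}=\frac{6}{15}$, a contradiction.

To bound $b(\gamma_n)$, let $\beta(t) \defeq \Phi(x(t),y(t)+\frac{3}{2n})$, which is at distance $\frac{3}{2n}$ from $\gamma_n$. Suppose that $\beta(t)=\gamma_n(s)$ with $s<t$, that is,
\[ x(t)-x(s) \in \ZZ \quad \text{and} \quad y(s)-y(t)=\tfrac{3}{2n} . \]
If both times belong to the spiral, then $y(s)-y(t) \in \frac1n\ZZ$. If both belong to the stem, then $y(s)<y(t)$. If $s$ belongs to the stem and $t$ to the spiral, then $y(s) \le 0$, and $x(t)$ is an integer, so $y(t) \ge -\frac1n$. All three cases are impossible. Lemma \ref{le:b}(b) with $\alpha=\gamma_n$ gives $b(\gamma_n) \le \frac{3}{2n}$, and \eqref{eq:sharp} is proved. The argument is unchanged if the stem is prolonged as in \eqref{eq:extension}.

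Scaling by $1/(60n)$ gives paths of length at most $1$ with $b \le 1/(40n^2)$ and $a \ge 1/(300n)$. So the square root in \eqref{eq:rate} cannot be improved. Finally, by Lemma \ref{le:b}(c), a polygonal path within distance $1/n$ of $\gamma_n$ has $b \le \frac{7}{2n}$ and $a \ge \frac15-\frac1n$. \qed

\subsection{Proof of Proposition \ref{pr:pairs}}

Take $n=1$ and $\lambda=0$ in \eqref{eq:lift} and append a second stem. That is, let $\gamma$ be the image under $\Phi$ of
\[ (0,-1) \to (0,0) \to (1,0) \to \left(-\tfrac32,0\right) \to \left(-\tfrac32,-1\right) . \]
The image consists of a circle and two radial segments. A radial homeomorphism of the plane turns the circle into its circumscribed axis-parallel square, and after a reparametrisation the path becomes piecewise linear. Neither operation affects the two properties in question, so we verify them for $\gamma$.

Suppose that $a(\gamma)<\frac15$, and let $\tilde\eta$, $M$, $h$ be as in Section \ref{se:spiral}. Lemma \ref{le:monotone} gives $h(-\frac34)>h(\frac14)$. Now let $\Gamma$ be the part of $\tilde\eta$ after the time at which $x=-\frac12$. It lies in the strip $[-\frac{17}{10},-\frac{3}{10}] \times \RR$, ends at a height less than $-\frac45$, and contains $(-\frac34,h(-\frac34))$. The path $M' \defeq M-(1,0)$ runs from an abscissa greater than $-\frac15$ to an abscissa less than $-\frac{23}{10}$. So \eqref{eq:above} gives $h(\frac14)>h(-\frac34)$, a contradiction. Hence $a(\gamma) \ge \frac15$.

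Let $I$ and $J$ be disjoint compact intervals, and let $\tau$ be a time strictly between them. If $\tau$ belongs to one of the stems, then $\gamma(I)$ and $\gamma(J)$ are already disjoint. Otherwise we separate the whole past of $\tau$ from its whole future. We keep both stems fixed, and change the heights of the horizontal parts by an amount of order $\delta$, where $\delta>0$ is arbitrarily small.

First suppose that $x(\tau)>-\frac12$. Put
\[ y=\delta x \quad \text{on the past}, \qquad y=\delta\left(x+\tfrac32\right) \quad \text{on the future}. \]
The images of these two parts under $\Phi$ are disjoint, because $y/\delta-x$ is congruent modulo $1$ to $0$ on the first and to $\frac12$ on the second. The future has $y \ge \delta/2$ whenever $x \in \ZZ$, so it avoids the first stem. The past has $x \in {]-\frac12,1]}$. So it has $x \in \frac12+\ZZ$ only at $x=\frac12$, where $y=\delta/2$, and it avoids the second stem.

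Now suppose that $x(\tau) \le -\frac12$. Use the same heights on the future, and on the past until it reaches $x=1$. There we let the past rise vertically from height $\delta$ to height $2\delta$ within a short time, and stay at that height until time $\tau$. The future now has $y \le \delta$, and $y=\delta/2$ when $x \in \ZZ$. So it avoids the modified part as well.

In both cases the perturbed past and future are disjoint. Hence $\gamma|_I$ and $\gamma|_J$ do not cross. The same proof applies when the two stems are prolonged to infinity, which gives a path as in Theorem \ref{th:main} that satisfies \ref{it:local} but not \ref{it:limit}. \qed

\end{document}
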